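\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Invariant random subgroups and local actions]{Invariant random subgroups of groups with almost prescribed local action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Boudec showed that some of the groups $G(F,F')$ acting on a regular tree have no lattices. We prove that infinitely many of the associated non-discrete simple groups have no non-trivial invariant random subgroups at all, as suggested by Zheng. We also remove the numerical hypothesis from Le Boudec's criterion, and extend its conclusion to discrete invariant random subgroups. When $(F':F)$ is coprime to the order of a point stabilizer of $F$, we determine exactly when $G(F,F')$ has a lattice, and exactly when it has an invariant random subgroup that is neither trivial nor open.
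\end{abstract}

\maketitle

\section{Introduction}

\subsection{The groups $G(F,F')$}

Let $F\le F'$ be permutation groups on a set $\Omega$ with $d\ge3$ elements, and let $\T$ be the $d$-regular tree. The automorphisms of $\T$ whose local permutations all lie in $F$ form the universal group $U(F)$ of Burger and Mozes \cite{BM}. Allowing finitely many local permutations in $F'\setminus F$ gives Le Boudec's group $G(F,F')$, a locally compact group in which $U(F)$ is open \cite{LB}.

\begin{center}
\emph{Throughout, $F$ is transitive, $F\ne F'$, a point $a\in\Omega$ is fixed, and $F_a\neq1$.}
\end{center}

The group $G(F,F')$ is then non-discrete, compactly generated and of asymptotic dimension one. The derived subgroups of its edge stabilizers generate an open simple normal subgroup $N(F,F')$ \cite[Corollaries 3.8, 4.9, 5.2]{LB}. Caprace, Reid and Wesolek proved that this subgroup has finite index exactly when $F'$ is generated by its point stabilizers \cite[Section 9]{CRW}.

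After the Neretin groups \cite{BCGM}, this family was the second source of compactly generated simple groups without lattices. By \cite[Theorem 1.4, Corollary 7.7]{LB}, the group $G(F,F')$ has no lattice if there is a group $F_a\le D\le F'_a$ such that:
\begin{enumerate}[label=(L\arabic*)]
\item every element of prime order of $D$ lies in $F_a$;
\item $|D|<(D:F_a)^{d-1}$.
\end{enumerate}
Our aim is to strengthen the conclusion of this theorem and to weaken its hypotheses.

\subsection{Simple groups without invariant random subgroups}

An \emph{invariant random subgroup} (IRS) of a locally compact group is a random closed subgroup whose law is invariant under conjugation \cite{AGV}. Examples are closed normal subgroups, random conjugates of lattices, and stabilizers in probability measure preserving actions.

Le Boudec and Matte Bon constructed non-discrete groups without non-trivial IRS, which are not compactly generated, and raised the question for the Neretin groups and for the groups of \cite{LB}; see \cite{LBMB}. Zheng settled the case of the Neretin groups and of Lederle's coloured versions \cite{Led}, using properties of large symmetric groups. She suggested that some of the simple groups of \cite{LB} should behave in the same way \cite[Introduction]{Z1}. We confirm this.

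Call $G(F,F')$ \emph{rigid} if every IRS of it, almost surely, either equals $\{1\}$ or contains $N(F,F')$.

\begin{thm}\label{thm-rigid}
Suppose that no proper subgroup $E$ of $F'_a$ satisfies $EF_a=F'_a$. Then $G(F,F')$ is rigid. The converse holds whenever $F$ contains a regular normal subgroup of $F'$.
\end{thm}

\begin{cor}\label{cor-simple}
There exist non-discrete, compactly generated, simple locally compact groups $N$ of asymptotic dimension one such that every IRS of $N$ is almost surely $\{1\}$ or $N$. Every non-trivial ergodic probability measure preserving action of such a group is essentially free.
\end{cor}

The simple subgroup of index eight of $G(\FF_5\rtimes\{\pm1\},\FF_5\rtimes\FF_5^\times)$ is an example. We know of no earlier non-discrete compactly generated example of finite asymptotic dimension.

\subsection{Discrete invariant random subgroups}

The next result shows that (L2) is superfluous, and that (L1) is needed for one prime only.

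\begin{thm}\label{thm-discrete}
Suppose that there are a group $F_a\le D\le F'_a$ and a prime $p$ dividing $(D:F_a)$ such that every element of order $p$ of $D$ lies in $F_a$. Then every almost surely discrete IRS of $G(F,F')$ is $\{1\}$. In particular $G(F,F')$ has no lattice.
\end{thm}

This criterion is sharp for affine groups with $(F':F)$ prime (Corollary \ref{cor-prime}).

\subsection{The coprime case}

A \emph{system of supplements} is a family of subgroups $E_b\le F'_b$, $b\in\Omega$, such that
\[
E_bF_b=F'_b\quad\text{and}\quad \sigma E_b\sigma^{-1}=E_{\sigma(b)}
\qquad\text{for all } b\in\Omega,\ \sigma\in\langle E_{b'}:b'\in\Omega\rangle .
\]
It is \emph{proper} if some $E_b$ differs from $F'_b$. It is a \emph{system of complements} if $E_b\cap F_b=1$ for all $b$.

\begin{thm}\label{thm-coprime}
Suppose that $|F_a|$ and $(F':F)$ are coprime.
\begin{enumerate}[label=(\alph*)]
\item The following are equivalent: $G(F,F')$ has a cocompact lattice; it has a lattice; it has an almost surely discrete IRS other than $\{1\}$; there is a system of complements.
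\item $G(F,F')$ is rigid if and only if there is no proper system of supplements.
\end{enumerate}
\end{thm}

The proofs in \cite{BCGM,LB} find a locally elliptic open subgroup without lattices. Theorem \ref{thm-coprime} detects a different obstruction: $G(F,F')$ may have no lattice although its vertex stabilizers have cocompact lattices (Example \ref{ex-20}).

One would like the criteria of Theorem \ref{thm-coprime} to hold for all $F,F'$. Both fail in general.

\begin{prop}\label{prop-exotic}
There are groups $F\le F'$ of degree $12$ with no proper system of supplements such that $G(F,F')$ has a cocompact lattice.
\end{prop}

\subsection*{Organization of the paper}

Sections \ref{sec-not} and \ref{sec-prel} contain notation and three lemmas. Section \ref{sec-conf} applies to all $F,F'$. It studies the orbits of an IRS for the action of $G(F,F')$ on lamp configurations, an action taken from \cite{LB2}. Sections \ref{sec-rigid} and \ref{sec-discrete} combine this with two facts on iterated wreath products to prove rigidity and Theorem \ref{thm-discrete}. Section \ref{sec-lat} contains the constructions of subgroups of finite covolume and the remaining proofs.

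\section{Notation and terminology}\label{sec-not}

\subsection{Half-trees}

The edges of $\T$ are coloured by $\Omega$, each colour appearing once at each vertex. The local permutation $\sigma(g,v)$ describes how $g$ maps the colours at $v$ to those at $gv$, so that $\sigma(gh,v)=\sigma(g,hv)\sigma(h,v)$. The vertex $v$ is a \emph{singularity} of $g$ if $\sigma(g,v)\notin F$. We write
\[
G=G(F,F'),\qquad U=U(F),\qquad \ell=d-1,\qquad m=(F':F)=(F'_a:F_a).
\]

Edges are oriented, and $\bar e$ is the reverse of $e$. The group $U$ is transitive on edges. The half-tree into which $e$ points is $T_e$, rooted at the endpoint of $e$. The root forms level $0$. We let $\LL_n(e)$ be the set of the $\ell^n$ edges $f$ such that $T_f\subset T_e$ is rooted at level $n$.

Let $R_e\le G$ be the pointwise stabilizer of $T_{\bar e}$. The stabilizer of $e$ is the open subgroup $G_e=R_e\times R_{\bar e}$. Let $R_e^n$ be the group of elements of $R_e$ whose singularities lie at levels $<n$. These groups are compact, open in $R_e$, and exhaust $R_e$. Note that $R_e^0=R_e\cap U$.

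Put $X=\Omega\setminus\{a\}$, $W_0=1$ and $W_{n+1}=F_a^{X^n}\rtimes W_n$. Define $W'_n$ in the same way from $F'_a$. Choose $\tau_b\in F$ with $\tau_b(a)=b$ for each $b\in\Omega$. If the edge entering a vertex of $T_e$ has colour $b$, use $\tau_b$ to index its children by $X$. This identifies level $n$ with $X^n$. An element of $G_e$ now has a \emph{label} in $F'_a$ at each vertex of $T_e$, and the label lies outside $F_a$ exactly at the singularities. The action on level $n$ is a homomorphism
\[
\rho_e^n:G_e\to W'_n,\qquad \rho_e^n(R_e^n)=W'_n,\qquad \rho_e^n(R_e^0)=W_n .
\]
The groups $R_e^n\cap\ker\rho_e^n$ lie in $R_e^0$ and form a basis of identity neighbourhoods of $R_e$.

\subsection{Configurations}

Let $0$ denote the trivial coset in $F'/F$, and also the constant function with this value. Let $\C_e$ be the set of finitely supported functions from the vertices of $T_e$ to $F'/F$, and let $\C_e^n$ consist of those supported at levels $<n$. Thus $|\C_e^n|$ is a power of $m$, at most $m^{\ell^n}$. The group $G$ acts on the pairs $(e,x)$ with $x\in\C_e$ by
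\[
g(e,x)=(ge,x'),\qquad x'(gv)=\sigma(g,v)x(v).
\]
In particular $G_e$ acts on $\C_e$ through $R_e$, and the base point $0$ gives identifications $\C_e=R_e/R_e^0$ and $\C_e^n=R_e^n/R_e^0=W'_n/W_n$.

The \emph{density} of a subset $O$ of a finite set $Z$ is $|O|/|Z|$.

\section{Preliminaries}\label{sec-prel}

The letter $H$ always denotes an IRS of $G$. Conditioning on a conjugation invariant event gives another IRS. We may therefore assume, and do so \emph{from now on, that $H\neq1$ almost surely}.

\begin{lem}\label{lem-all}
Consider a measurable property of pairs $(H,e)$ that is invariant under $U$, and passes from $e$ to $f$ when $T_f\subset T_e$. Almost surely it holds for all edges or for none.
\end{lem}

\begin{proof}
Its probability does not depend on $e$. So the events attached to two nested half-trees agree up to a null set. Any two half-trees contain smaller ones that lie in a common half-tree, so all these events agree.
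\end{proof}

\begin{lem}\label{lem-free}
If $H$ is almost surely discrete, then almost surely $H\cap R_e$ acts freely on $\C_e$ for every $e$.
\end{lem}

\begin{proof}
By discreteness $H\cap R_e^0=1$ for some $e$, hence for all $e$ by Lemma \ref{lem-all}. By invariance the same holds for the countably many conjugates of $R_e^0$ in $R_e$.
\end{proof}

\begin{lem}\label{lem-KR}
There is an absolute constant $\kappa$ with the following property. Let $\xi_1,\dots,\xi_s$ be independent random variables in a countable set, of which at least $b$ have no atom of mass greater than $1-\beta$. Then the multiset $\{\xi_1,\dots,\xi_s\}$ takes each value with probability at most $\kappa(\beta b)^{-1/2}$.
\end{lem}

\begin{proof}
Embed the countable set in $\mathbb Z$. The Kolmogorov--Rogozin inequality \cite{Rog} is this bound for the atoms of $\xi_1+\dots+\xi_s$.
\end{proof}

\section{Orbits on configurations}\label{sec-conf}

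\subsection{Transitivity}

The first step of the next proof adapts the idea of Zheng's subgroup index lemma \cite{Z1,Z2}.

\begin{thm}\label{thm-trans}
Almost surely, $H_e$ is transitive on $\C_e$ for every edge $e$.
\end{thm}

\begin{proof}
A non-trivial element of $G$ moves off itself some half-tree containing none of its singularities. By Lemma \ref{lem-all}, almost surely every half-tree is moved in this way by some element of $H$. Fix $e$ and $\eps>0$. There are then edges $f_1,\dots,f_M$, with $T_{f_i}$ disjoint from $T_e$, such that
\begin{equation}\label{eq-few}
\PP\Big((e,x)\in\bigcup_{i=1}^M H(f_i,0)\Big)\ge1-\eps
\end{equation}
holds for $x=0$. The group $R_e$ fixes each $(f_i,0)$ and is transitive on $\C_e$. So \eqref{eq-few} holds for all $x\in\C_e$.

Fix $y\in\C_e$ and suppose that $\eta=\PP(y\notin H_e0)$ is positive. For each $f\in\LL_j(e)$ choose a pair $(f,y_f)$ in the $U$-orbit of $(e,y)$. Call $f$ \emph{bad} if $y_f\notin H_f0$. Each $f$ is bad with probability $\eta$. So with probability at least $\eta/2$ there are at least $\eta\ell^j/2$ bad edges.

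Independently of $H$, choose $x\in\C_e$ at random. It vanishes at levels $<j$, and on each $T_f$ it equals $0$ or $y_f$ according to independent fair coins. For fixed $H$, the multiset of orbits $H(f,x|_{T_f})$, $f\in\LL_j(e)$, depends only on $H_ex$. If there are at least $\eta\ell^j/2$ bad edges, Lemma \ref{lem-KR} shows that $x$ lies in any given $H_e$-orbit with probability at most $2\kappa(\eta\ell^j)^{-1/2}$. The condition in \eqref{eq-few} confines $x$ to $M$ such orbits. Hence
\[
\eps\ge\frac\eta2\Big(1-2\kappa M(\eta\ell^j)^{-1/2}\Big).
\]
Letting $j\to\infty$ and then $\eps\to0$ gives a contradiction. As $\C_e$ is countable, the theorem follows.
\end{proof}

\begin{cor}\label{cor-orbits}
Almost surely, $H_e$ has $o(\ell^j)$ orbits on $\LL_j(e)$ as $j\to\infty$.
\end{cor}

\begin{proof}
The number of orbits divided by $\ell^j$ tends to the integral of $1/|H_e\xi|$ for the uniform measure on the ends $\xi$ of $T_e$. An end with finite orbit is fixed by $H\cap\ker\rho_e^i$ for some $i$. So if the limit is positive, one such group $H'$ fixes a set of ends of positive measure. Then $H'$ fixes all the children of infinitely many vertices $v$, since otherwise it would fix only $O((\ell-1)^j)$ vertices of level $j$. For each such $v$ the function $x\mapsto x(v)$ is $H'$-invariant. Thus $H'$ has infinitely many orbits on $\C_e$. As $H'$ has finite index in $H_e$, this contradicts Theorem \ref{thm-trans}.
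\end{proof}

\subsection{Controlling the singularities}

Theorem \ref{thm-trans} gives no control on the singularities outside $T_e$ of the elements it provides. We now show that large orbits are already produced by elements with comparatively few extra singularities.

\begin{prop}\label{prop-sinks}
Fix an edge $e$ and $0<\eps<1$. There exist $j,k\ge0$ and $\alpha>0$ such that the following holds for all $n\ge k$ and all subgroups $R_f^0\le B_f\le R_f^n$, $f\in\LL_j(e)$. With probability at least $1-\eps$, there is a partition $\LL_j(e)=I\sqcup S$ with $|S|\le\eps\ell^j$ such that the orbit of $0$ under
\[
\Delta=H\cap\Big(R_{\bar e}^k\times\prod_{f\in S}R_f^n\times\prod_{f\in I}B_f\Big)
\]
has density at least $\alpha$ in $\prod_{f\in I}B_f/R_f^0$.

If the projection of $H_e$ to $R_e$ is almost surely dense, one can take $\alpha=1-\eps$.
\end{prop}

\begin{proof}
By Corollary \ref{cor-orbits}, choose $j$ such that, with probability at least $1-\eps/2$, the group $J=\rho_e^j(H_e)$ has at most $\eps\ell^j$ orbits on $\LL_j(e)$. Condition on one of the finitely many such values of $J$. It suffices to obtain the conclusion with conditional probability at least $1-\eps/2$, for every large $k$. The conditional law is invariant under $G^J=(\rho_e^j)^{-1}(J)$.

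Let $S$ be a set of representatives of the $J$-orbits and let $I$ be its complement. For $f\in I$ choose $g_f\in G^J\cap R_e^j$ with $g_ff\in S$. Since $g_f$ has no singularity in $T_f$, it conjugates $R_f^n$ to $R^n_{g_ff}$. Put $k'=0$ in the case of dense projections and $k'=k$ otherwise, and set
\[
K=R^k_{\bar e}\times\prod_{f\in S}R_f^n\times\prod_{f\in I}R_f^{k'},
\qquad \delta(g)=\PP(g\notin HK)\quad(g\in G^J).
\]
If $g\in HK$ and $g'\in(g^{-1}Hg)K$, then $gg'\in HK$. Also $g\in HK$ if and only if $g^{-1}\in(g^{-1}Hg)K$. By invariance,
\[
\delta(gg')\le\delta(g)+\delta(g'),\qquad\delta(g^{-1})=\delta(g),\qquad\delta|_K=0 .
\]

The kernel of $\rho_e^j$ is $R_{\bar e}\times\prod_{\LL_j(e)}R_f$, so almost surely $g_f\in H(R_{\bar e}\times\prod R_f)$. In the case of dense projections we even have $g_f\in H(R_{\bar e}\times\prod R_f^0)$, because $\prod R_f^0$ is open in $R_e$. In both cases, for $k$ large and all $n\ge k$, we get $\delta(g_f)\le\eps^2/(8\ell^j)$ for all $f\in I$. Since $g_fR_f^ng_f^{-1}\le K$, we have $\delta\le2\delta(g_f)$ on $R_f^n$. Therefore
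\begin{equation}\label{eq-delta}
\delta(r)\le\eps^2/4\qquad\text{for all } r\in\prod_{f\in I}R_f^n .
\end{equation}

The groups $K$ and $H'=H\cap(R_{\bar e}^k\times\prod_{\LL_j(e)}R_f^n)$ act on $\prod_I\C_f^n$, and $M=|K0|$ does not depend on $n$. The $H'$-orbits cut the subset $Z=\prod_IB_f/R_f^0$ into the $\Delta$-orbits. By \eqref{eq-delta}, each $x\in Z$ lies in $H'K0$ with probability at least $1-\eps^2/4$, and $Z\cap H'K0$ is a union of at most $M$ orbits of $\Delta$.

Let $\theta(x)$ be the density of $\Delta x$ in $Z$. By invariance under $\prod_IB_f$, its law does not depend on $x$. Averaging over $x$ gives $\PP(\theta(0)<\alpha)\le\eps^2/4+M\alpha$, so $\alpha=\eps/(4M)$ works. If $k'=0$ then $K0=\{0\}$, so the expectation of $1-\theta(0)$ is at most $\eps^2/4$. By Markov's inequality, $\alpha=1-\eps$ then works.
\end{proof}

\section{Rigidity}\label{sec-rigid}

In this section we assume that no proper subgroup $E$ of $F'_a$ satisfies $EF_a=F'_a$.

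\begin{lem}\label{lem-tight}
Let $I$ be a finite set and $Q\le(W'_n)^I$. If the $Q$-orbit of $0$ in $(W'_n/W_n)^I$ has density greater than $1-1/|F'_a|$, then $Q=(W'_n)^I$.
\end{lem}

\begin{proof}
Call a pair of finite groups $A\le A'$ \emph{tight} if, in every measure preserving action of $A'$ on a finite probability space, each $A$-orbit $O$ of measure greater than $1-1/|F'_a|$ is a single point.

The pair $F_a\le F'_a$ is tight. Indeed, a proper subset of an $F'_a$-orbit has measure at most $1-1/|F'_a|$. So $O$ is an $F'_a$-orbit, and the stabilizer $E$ of a point of $O$ satisfies $EF_a=F'_a$.

Suppose that $A\le A'$ and $B\le B'$ are tight, and that $B'$ acts on $A'$ preserving $A$. Then $A\rtimes B\le A'\rtimes B'$ is tight. Indeed $B'$ acts on the space of $A$-orbits, in which $O$ becomes a $B$-orbit of the same measure, hence a point. So $O$ is an $A$-orbit, hence a point.

By induction $W_n^I\le(W'_n)^I$ is tight. Apply this to $(W'_n)^I/Q$ with the uniform measure. The $W_n^I$-orbit of the trivial coset has measure equal to the density in the statement. It is thus a point of measure greater than $1/2$, and there is only one coset.
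\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm-rigid}]
Let $P$ be the projection of $H_e$ to $R_e$. By Theorem \ref{thm-trans}, the group $P\cap R_e^n$ is transitive on $\C_e^n$. By Lemma \ref{lem-tight} it maps onto $W'_n$ for all $n$. Hence $P$ is almost surely dense in $R_e$.

Put $\Lambda=H\cap U$ and fix $i\ge1$. Call an edge $f$ \emph{bad} if $\rho_f^i(\Lambda_f)\neq W_i$. The probability $\eta$ of this event does not depend on $f$. We claim that $\eta=0$.

Apply Proposition \ref{prop-sinks} with $\eps<1/|F'_a|$, $\alpha=1-\eps$, $n\geq\max(i,k)$ and $B_f=R_f^n$. On the event it provides, $\Delta$ maps onto $(W'_n)^I$ by Lemma \ref{lem-tight}. Let $\Delta_0$ be the preimage of $W_n^I$. Its subgroup $\Delta_0\cap U$ is the stabilizer of $0$ in $\C^k_{\bar e}\times\prod_S\C_f^n$. So the image $A$ of $\Delta_0\cap U$ in $W_n^I$ satisfies
\[
(W_n^I:A)\le m^{\ell^k+\eps\ell^{j+n}}.
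\]
The kernel $V$ of $W_n^I\to W_{n-i}^I$ is a product of copies of $W_i$, indexed by the edges $f'\in\LL_{n-i}(f)$ with $f\in I$. Moreover $A\cap V\le\prod\rho^i_{f'}(\Lambda_{f'})$. So at most $\log_2(W_n^I:A)$ of these edges are bad. They make up all but a proportion at most $\eps$ of $\LL_{j+n-i}(e)$. Taking the expected proportion of bad edges in this last set gives
\[
\eta\le2\eps+\ell^i(\ell^{k-j-n}+\eps)\log_2m .
\]
Let $n\to\infty$ and then $\eps\to0$. This proves the claim.

As $\Lambda_f$ is compact, almost surely it projects onto $R_f^0$ for every $f$. Given $u\in R_e^0$, choose half-trees $T_{f_s}\supset T_e$ that exhaust $\T$, and elements $\lambda_s\in\Lambda$ that agree with $u$ on $T_{f_s}$. Then $\lambda_s\to u$ in $U$, so $u\in\Lambda$.

Thus $H$ almost surely contains the group $U^+$ generated by all the $R_e^0$. This group is normal in $U$, so it has countably many conjugates in $G$. By invariance $H$ almost surely contains its normal closure. By \cite[Corollary 4.9]{LB}, the non-trivial group $U^+$ lies in the simple normal subgroup $N(F,F')$, which is therefore that normal closure.
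\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-simple}]
Let $q$ be a prime power such that $q-1$ is not squarefree. Take $F'=\FF_q\rtimes\FF_q^\times$ and $F=\FF_q\rtimes\Phi$, where $\Phi\ne1$ is the Frattini subgroup of $\FF_q^\times$. By what we have just proved, $G$ is rigid. Since $F'$ is generated by its point stabilizers, $N=N(F,F')$ has finite index in $G$ \cite{CRW}. For $q=5$ the index is eight \cite[Corollary 4.20]{LB}. So $N$ is compactly generated and has asymptotic dimension one. Conjugating an IRS of $N$ by a uniformly chosen representative of $G/N$ gives an IRS of $G$, which is almost surely $\{1\}$ or $N$. The last assertion follows by considering stabilizers.
\end{proof}

\section{Discrete invariant random subgroups}\label{sec-discrete}

In \cite{LB}, condition (L2) is used to compare orders of finite groups. We compare their $p$-parts instead. For this we need to know that a large orbit has cardinality divisible by a large power of $p$.

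\subsection{Large orbits of iterated wreath products}

Fix a prime $p$ and a finite set $Y$ with $|Y|\ge2$. Let $v_p$ be the $p$-adic valuation. For a group $A$ acting on a finite set $Z$ and $z\in Z$, put
\[
h(A,z)=\log_p\big(|Z|/|Az|\big),\qquad h_p(A,z)=v_p\big(|Z|/|Az|\big).
\]
Both functions obey a \emph{chain rule}. If $A$ acts diagonally on $Z_1\times\dots\times Z_s$, and $A_i$ is the stabilizer of $z_1,\dots,z_{i-1}$, then $h(A,z)=\sum h(A_i,z_i)$, and likewise for $h_p$. We also use that $|Mz|$ divides $|Az|$ when $M$ is normal in $A$.

Let $\WW_0=\Sym(Y)$ and $\WW_{n+1}=\WW_n^X\rtimes\Sym(X)$. The group $\WW_n$ acts on $Y^{X^n}$, and also on the rooted tree with leaves $X^n$.

\begin{lem}\label{lem-ppart}
Let $C,\eps>0$. If $n$ is large enough, then all $A\le\WW_n$ and $z\in Y^{X^n}$ with $h(A,z)\le C$ satisfy $h_p(A,z)\le\eps\ell^n$.
\end{lem}

\begin{proof}
Put
\[
\omega=\sup_{C>0}\ \limsup_{n\to\infty}\ \max\{\ell^{-n}h_p(A,z): A\le\WW_n,\ h(A,z)\le C\}.
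\]
Then $0\le\omega\le\log_p|Y|$, and we must show that $\omega=0$. Choose $C_0$ with $\log_p|\WW_n|\le C_0\ell^n$ for all $n$. Fix $0<\theta<1/4$ and $\eta>0$.

For $k$ large, all $A\le\WW_k$ and all $z$ satisfy $h_p(A,z)\le\ell^k(\omega+\eta+\eta h(A,z))$. Indeed, this follows from the definition of $\omega$ if $\eta h(A,z)\le\log_p|Y|$, and is trivial otherwise. Fix such a $k$ with $\theta\ell^k\ge2$. By the chain rule, every subgroup $M$ of a direct power $\WW_k^r$ satisfies
\begin{equation}\label{eq-power}
h_p(M,z)\le\ell^k\big((\omega+\eta)r+\eta h(M,z)\big).
\end{equation}

Now let $C$ be arbitrary, let $n$ be large, and let $A\le\WW_n$ and $z$ satisfy $h(A,z)\le C$. Write $Y^{X^n}=\prod Z_u$, where $u$ runs over the $s=\ell^{n-k}$ vertices of level $n-k$ and $Z_u=Y^{X^k}$. Call $u$ \emph{good} if its stabilizer $A_u$ is transitive on $Z_u$.

The group $A$ acts on the disjoint union of the $Z_u$, and the multiset of orbits $Az'_u$ is constant for $z'\in Az$. Apply Lemma \ref{lem-KR} to a uniformly random $z'\in Y^{X^n}$, with $\beta=1/|Z_u|$. It shows that the number of vertices that are not good is bounded in terms of $C$ and $k$. So for $n$ large at least $3s/4$ vertices are good.

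Let $M_0\le\WW_k^s$ be the kernel of the action of $A$ on level $n-k$. For $n$ large, $h(M_0,z)\le C+C_0s\le2C_0s$. Put $t=\lfloor\theta s\rfloor$. We choose distinct good vertices $u_1,\dots,u_t$ one at a time. Let $M_i$ be the kernel of the action of $M_0$ on $Z_{u_1}\times\dots\times Z_{u_i}$. For $i<t$ we have
\[
\sum_u h(M_i,z_u)\le h(M_i,z)\le2C_0s+C_0i\ell^k\le2C_0\theta s\ell^k .
\]
At least $s/2$ good vertices are still available, so we can choose $u=u_{i+1}$ with $h(M_i,z_u)\le4C_0\theta\ell^k$. Since $M_i\trianglelefteq M_0\trianglelefteq A_u$ and $u$ is good, $|M_iz_u|$ divides $|Z_u|$. Hence also $h_p(M_i,z_u)\le4C_0\theta\ell^k$.

Let $z^*=(z_{u_1},\dots,z_{u_t})$. The group $M_{i+1}$ is normal in the stabilizer of $z_{u_{i+1}}$ in $M_i$. So $|M_iz^*|$ is divisible by $|M_iz_{u_{i+1}}|\,|M_{i+1}z^*|$. It follows that $h_p(M_0,z^*)\le4C_0\theta t\ell^k$. Apply \eqref{eq-power} to the stabilizer of $z^*$ in $M_0$, acting on the other $s-t$ factors. The chain rule gives
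\[
h_p(A,z)\le h_p(M_0,z)\le\ell^k\big(4C_0\theta t+(\omega+\eta)(s-t)+2C_0\eta s\big).
\]
Divide by $\ell^n=s\ell^k$ and let $n\to\infty$. As $C$ was arbitrary,
\[
\omega\le4C_0\theta^2+(1-\theta)(\omega+\eta)+2C_0\eta .
\]
Letting $\eta\to0$ gives $\omega\le4C_0\theta$, and $\theta$ is arbitrarily small.
\end{proof}

\subsection{Application to the groups $G(F,F')$}\label{subsec-app}

Let $F_a\le D\le F'_a$ and let $p$ divide $(D:F_a)$. We apply Proposition \ref{prop-sinks} with $n+1$ in place of $n$, taking for $B_f$ the preimage of $D^{X^n}\rtimes W_n$ in $R_f^{n+1}$. Then $B_f/R_f^0=Y^{X^n}$ with $Y=D/F_a$, and $B_f$ acts on this set through $\WW_n$. Use the chain rule over $I$, and apply Lemma \ref{lem-ppart} with $C=\log_p(1/\alpha)$ to each term. For all large $n$, with probability at least $1-\eps$, we obtain
\begin{equation}\label{eq-val}
v_p(|\Delta0|)\ge|I|(1-\eps)\ell^n\ge(1-2\eps)\ell^{j+n}.
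\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-discrete}]
Suppose that $H$ is almost surely discrete and non-trivial. By Lemma \ref{lem-free} applied to $\bar e$, the finite group $H\cap U_e$ acts faithfully on $T_e$. So for every large $n$ there is a value of $H$ for which \eqref{eq-val} holds and $H\cap U_e$ acts faithfully on level $j+n$. For this value $\Delta$ is finite. Consider the natural map
\[
\Delta\to W'_k\times(W'_{n+1})^S\times W_n^I .
\]
Let $g$ be an element of order $p$ in its kernel. It fixes level $j+n$ of $T_e$. Its only possible singularities are at level $n$ of the $T_f$ with $f\in I$. Its labels there lie in $D$ and have order $1$ or $p$, so they lie in $F_a$. Hence $g\in H\cap U_e$, contradicting faithfulness. The kernel thus has order prime to $p$.

We have $v_p(|F_a|)<v_p(|F'_a|)\le v_p(\ell!)\le\ell-1$. Therefore $v_p(|W'_i|)\le\ell^i$ for all $i$, and $v_p(|W_n|)\le\frac{\ell-2}{\ell-1}\ell^n$. Comparing with \eqref{eq-val} gives
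\[
1-2\eps\le\ell^{k-j-n}+\eps\ell+\frac{\ell-2}{\ell-1}.
\]
This is false for $\eps$ small and $n$ large.
\end{proof}

\begin{ex}
Let $F=\Sym(r)\wr(\FF_5\rtimes\{\pm1\})$ and $F'=\Sym(r)\wr(\FF_5\rtimes\FF_5^\times)$ act on $5r$ points. Every involution of $F'_a$ lies in its index two subgroup $F_a$, so Theorem \ref{thm-discrete} applies. Condition (L2) fails for all $r\ge4$.
\end{ex}

\section{Lattices}\label{sec-lat}

\subsection{Systems of supplements}

The following construction extends the cocompact embeddings of \cite[Corollary 7.4]{LB}.

\begin{prop}\label{prop-system}
A system of supplements gives rise to a closed cocompact subgroup $\Gamma\le G$ of finite covolume. If the system is proper, $\Gamma$ is not open, so $G$ is not rigid. If it is a system of complements, $\Gamma$ is a cocompact lattice.
\end{prop}

\begin{proof}
Let $\Gamma$ be the set of $g\in G$ whose local permutations lie in $\langle E_b:b\in\Omega\rangle$ and satisfy $\sigma(g,v)E_b=\sigma(g,w)E_b$ whenever $v,w$ are joined by an edge of colour $b$. The cocycle identity and the relation $\sigma E_b=E_{\sigma(b)}\sigma$ show that $\Gamma$ is a subgroup. It is closed, and it contains the vertex-transitive group $U(\{1\})$.

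Let $e$ have colour $b$ and let $\sigma\in E_b$. For each $b'\ne b$ choose $\sigma_{b'}\in\sigma E_{b'}\cap F$, which is possible as $F'=FE_{b'}$. Take the local permutation $\sigma$ at the root of $T_e$, and $\sigma_{b'}$ throughout the branch leaving the root with colour $b'$. This defines an element of $\Gamma\cap R_e^1$. Since $E_b$ is transitive on $F'/F$, such elements move any configuration in $\C_e^n$ to $0$, one level at a time. Hence $G_e=\Gamma_eU_e$, and $\Gamma$ is cocompact.

The group $\Gamma$ is generated by $U(\{1\})$, which is generated by involutions, and by a vertex stabilizer, which is a union of compact subgroups. So $\Gamma$ is unimodular. As $G$ is unimodular too \cite[Remark 3.9]{LB}, the covolume is finite.

If $E_b\ne F'_b$, then $F_b\not\le E_b$. So $\Gamma$ contains no $R_e^0$ with $e$ of colour $b$, and it is not open. For a system of complements, each element of $\Gamma\cap U$ has the same local permutation at all vertices, so $\Gamma$ is discrete.
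\end{proof}

Suppose that $A\le F$ is a regular normal subgroup of $F'$, and that $E\le F'_a$ satisfies $EF_a=F'_a$. The point stabilizers of $AE$ are the $A$-conjugates of $E$, and they form a system of supplements. This proves the converse in Theorem \ref{thm-rigid}. Together with Theorem \ref{thm-discrete} it also gives the following.

\begin{cor}\label{cor-prime}
Suppose that $F$ contains a regular normal subgroup of $F'$ and that $(F':F)=p$ is prime. Then $G$ has a lattice if and only if $F'_a\setminus F_a$ contains an element of order $p$.
\end{cor}

\begin{ex}
For $q$ odd, let $F=\mathrm{PSL}(2,q)$ and $F'=\mathrm{PGL}(2,q)$ act on the projective line. If $q\equiv1\bmod4$, then $G$ has no lattice \cite{LB}, and by Theorem \ref{thm-discrete} it has no non-trivial discrete IRS. If $q\equiv3\bmod4$, the involutions fixing a point lie outside $F$. The point stabilizers of the transitive dihedral subgroup of order $2(q+1)$ then form a system of complements, so $G$ has a cocompact lattice.
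\end{ex}

\subsection{The coprime case}

\begin{proof}[Proof of Theorem \ref{thm-coprime}]
By Proposition \ref{prop-system}, two things remain to be shown. If $H$ is discrete, there is a system of complements. If there is no proper system, $H$ contains $N(F,F')$. All assertions below hold almost surely.

Let $\pi$ be the set of primes dividing $|F_a|$. The groups $R_e^0$ are pro-$\pi$, while $m$ is a $\pi'$-number. We use the following remark twice: if a compact group is transitive on a set whose cardinality is a $\pi'$-number, then so is any closed normal subgroup with pro-$\pi$ quotient.

\smallskip
\emph{Step 1: $H\cap R_e\ne1$.} Use \S\ref{subsec-app} with $D=F'_a$ and a prime $p$ dividing $m$. If $H\cap R_e=1$, then $\Delta$ embeds in $R^k_{\bar e}$, which has a pro-$\pi$ subgroup of index at most $m^{\ell^k}$. So $v_p(|\Delta0|)$ is bounded independently of $n$. By \eqref{eq-val} this has probability at most $\eps$, and $\eps$ is arbitrary.

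\smallskip
\emph{Step 2: a system of supplements.} Let $\overline H$ be the closure of $H$ in $\Aut(\T)$, and let $Q_e$ be the pointwise stabilizer of $T_{\bar e}$ in $\overline H$. Let $v$ be the root of $T_e$, and let $E(e)$ be the group of local permutations of $Q_e$ at $v$. We claim that $E(e)$ is transitive on $F'/F$.

Fix $y\in F'/F$. For $n\ge1$ choose $f$ with $e\in\LL_n(f)$, so that $T_f$ contains the ball of radius $n$ around $v$. Consider the elements of $H_f$ whose singularities in $T_f$ all lie at level $n$. By Theorem \ref{thm-trans}, they form a group that is transitive on the configurations supported at level $n$. This group acts on level $n$ through the $\pi$-group $W_n$, so the kernel of that action is still transitive. Hence there is $h_n\in H_e$ with $\sigma(h_n,v)0=y$ and with no singularity in $T_f$ other than $v$.

Taking a limit, we see that $\overline H\cap(R_e^1\times R_{\bar e}^0)$ is transitive on $F'/F$ through its local permutations at $v$. So is the kernel of its projection to $R^0_{\bar e}$, which proves the claim. The stabilizer of $v$ in $\overline H$ permutes the groups $Q_e$ attached to the $d$ edges ending at $v$. Thus the corresponding groups $E(e)$ form a system of supplements.

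\smallskip
\emph{Step 3: the discrete case.} By Lemma \ref{lem-free}, the order of $H\cap R_e^n$ divides $|\C_e^n|$. So the closure $L$ of $H\cap R_e$ in $\Aut(\T)$ is pro-$\pi'$. It is normalized by $\overline H_e$. By Step 1, some $g\in L$ moves some half-tree $T_f\subset T_e$ off itself. For $r\in Q_f$, the commutator $rgr^{-1}g^{-1}$ lies in $L$ and acts on $T_f$ as $r$ does. Hence $Q_f$ is pro-$\pi'$. By Lemma \ref{lem-all} this holds for every edge $f$. So each $E(f)$ is a $\pi'$-group, and Step 2 gives a system of complements.

\smallskip
\emph{Step 4: no proper system.} In this case each $E(f)$ is a full point stabilizer of $F'$. By induction on $n$ we get $\rho_e^n(H_e)=W'_n$ for all $n$. Let $P$ be the projection of $H_e$ to $R_e$. Given $n$, choose $n'$ with $\rho_e^n(P\cap R_e^{n'})=W'_n$. By Theorem \ref{thm-trans}, the index of $P\cap R_e^0$ in $P\cap R_e^{n'}$ is a power of $m$. So $\rho_e^n(P\cap R_e^0)$ has $\pi'$-index in $W'_n$. It lies in the $\pi$-group $W_n$, and therefore equals $W_n$. Since $PR_e^0=R_e$, it follows that $P$ is dense.

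The closed subgroup $H\cap R_e$ is thus normal in $R_e$. By Step 1 it contains an element $g$ moving some $T_f\subset T_e$ off itself. It then contains $[[r,g],r']=[r,r']$ for all $r,r'\in R_f$; this is the classical double commutator argument. By Lemma \ref{lem-all}, $H$ contains $[R_f,R_f]$ for every edge $f$. These groups generate $N(F,F')$.
\end{proof}

\begin{ex}\label{ex-20}
Let $F=\mathrm{Alt}(5)$ and $F'=\Sym(5)$ act on the $20$ ordered pairs of distinct letters, so that $F_a=C_3$, $F'_a=\Sym(3)$ and $m=2$. Suppose that $(E_b)$ is a system of complements. The group it generates is generated by transpositions, with at least one supported in each triple of letters. So it is the product of the symmetric groups on at most two orbits. It then contains some $F'_b$, which does not normalize $E_b$. This contradiction shows that $G$ has no lattice.

On the other hand, fix a subgroup of order two of $F'_a$. The elements of $R_e$ with labels in this subgroup act simply transitively on $\C_e$, so they form a cocompact lattice of $R_e$. Hence the edge and vertex stabilizers of $G$ have cocompact lattices.
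\end{ex}

\subsection{A lattice of a different kind}

\begin{proof}[Proof of Proposition \ref{prop-exotic}]
Equip $Z=\FF_3^2$ with its standard basis $\mathbf e_1,\mathbf e_2$ and scalar product. Let $\Omega$ be the set of the twelve affine functions $\lambda(z)=\langle\phi_\lambda,z\rangle+t$, where $\phi_\lambda\in\{\pm\mathbf e_1,\pm\mathbf e_2\}$ and $t\in\FF_3$. Let $P$ be the group of the eight signed permutation matrices and $C_4$ its rotation subgroup. The group $F'=(Z\rtimes P)\times\FF_3$ acts faithfully on $\Omega$ by $(\gamma,s)\lambda=\lambda\circ\gamma^{-1}+s$. Its subgroup $F=Z\rtimes C_4$ is transitive.

We have $F'_\lambda\cong C_3\times\Sym(3)$. Its derived subgroup is $F_\lambda$, and its centre is generated by $(\phi_\lambda,1)\in Z\times\FF_3$. In a system of supplements, $E_\lambda$ maps onto $F'_\lambda/F_\lambda\cong C_6$, so it contains this centre and an involution. The centres together generate $Z\times\FF_3$, which contains $F_\lambda$. So $F_\lambda$ normalizes $E_\lambda$, which forces $E_\lambda=F'_\lambda$. There is thus no proper system.

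Let $\mathcal A$ be the vector space of pairs $(w,x)$ of functions on the vertices of $\T$, with values in $Z$ and $\FF_3$ respectively, such that $x$ is finitely supported and
\[
\lambda(w(u))-x(u)=\lambda(w(v))-x(v)
\]
whenever $u,v$ are joined by an edge of colour $\lambda$. The group $F'$ acts affinely on $Z\times\FF_3$, and its diagonal action preserves the function $(\lambda,z,t)\mapsto\lambda(z)-t$. So $G$ acts affinely on $\mathcal A$ by
\[
\big(g(w,x)\big)(gv)=\sigma(g,v)\big(w(v),x(v)\big).
\]

For a vertex $v$ define $w^v$ by $w^v(v)=0$ and
\[
w^v(u)=-\langle\phi_{\lambda_1},\phi_{\lambda_2}\rangle\cdots\langle\phi_{\lambda_{n-1}},\phi_{\lambda_n}\rangle\,\phi_{\lambda_n},
\]
where $\lambda_1,\dots,\lambda_n$ are the colours along the path from $v$ to $u$. Since $\langle\phi_\lambda,\phi_\lambda\rangle=1$, the pair $(w^v,1_{\{v\}})$ lies in $\mathcal A$. Local permutations act on the vectors $\phi_\lambda$ through $P$, which preserves the scalar product. Hence the linear part of $g$ sends $(w^v,1_{\{v\}})$ to $(w^{gv},1_{\{gv\}})$. So $G$ permutes the cosets of the span $\mathcal B$ of these pairs. Let $\Gamma$ be the stabilizer of the coset $\mathcal B$.

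Each coset contains exactly one element of the form $(w,0)$. For such an element, the translations by $-w(u)$ and $-w(v)$ agree on the colour of the edge joining adjacent vertices $u,v$. These translations are therefore the local permutations of an element of $U$ fixing a given vertex $v_0$, and this element sends $(w,0)$ to $0$. Thus $G=U_{v_0}\Gamma$, and $\Gamma$ is cocompact.

Finally, an element of $U$ sends $0$ to a pair of the form $(w,0)$, so it lies in $\Gamma$ only if it fixes $0$. Hence $\Gamma\cap U=U(C_4)$. This group is discrete because $C_4$ acts freely on $\Omega$. As $U$ is open, $\Gamma$ is discrete.
\end{proof}

\subsection{Final remark}

We have not classified all pairs $F\le F'$ for which $G(F,F')$ has a lattice. A complement to $F_a$ in $F'_a$ is not sufficient, by Example \ref{ex-20}. A system of complements is not necessary, by Proposition \ref{prop-exotic}. We do not know whether a complement is always necessary. Theorems \ref{thm-discrete} and \ref{thm-coprime} show that it is when $(F':F)$ is prime or coprime to $|F_a|$.

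\end{document}
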